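\documentclass{amsart}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[margin=1.2in]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tors}{Tors}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[A counting proof of a homotopy classification]{A counting proof of the homotopy classification of 4-manifolds with finite abelian 2-generator fundamental groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kasprowski, Powell and Ruppik proved that the quadratic $2$-type is a complete homotopy invariant of oriented Poincar\'e $4$-complexes whose fundamental group is finite with $2$-Sylow subgroup a product of at most two cyclic groups. We give a short proof, in which their calculations with symmetric tensors are replaced by a comparison of the orders of homology groups.
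\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be an oriented Poincar\'e $4$-complex: a finite connected CW complex with a class $[X]\in H_4(X;\Z)$ whose cap product gives Poincar\'e duality with $\Z[\pi_1(X)]$ coefficients. Every closed, connected, oriented $4$-manifold has the homotopy type of such a complex. The \emph{quadratic $2$-type} of $X$ consists of the group $\pi=\pi_1(X)$, the $\Z\pi$-module $\pi_2(X)$, the $k$-invariant in $H^3(\pi;\pi_2(X))$ and the equivariant intersection form.

For several classes of finite groups these data determine $X$ up to homotopy equivalence. Hambleton and Kreck~\cite{HK} proved this for groups with $4$-periodic cohomology, and Bauer~\cite{Bauer} showed that periodicity is only needed for a $2$-Sylow subgroup. Kasprowski, Powell and Ruppik then obtained the following theorem, and Kasprowski, Nicholson and Ruppik~\cite{KNR} went on to treat dihedral $2$-Sylow subgroups.

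\begin{thm}[{\cite[Theorem~1.1]{KPR}}]\label{thm:main}
Suppose that the finite group $\pi$ has a $2$-Sylow subgroup isomorphic to $\Z/n\times\Z/m$ for some $n,m\geq 1$. Let $X$ and $Y$ be oriented Poincar\'e $4$-complexes with fundamental group $\pi$. There is an orientation-preserving homotopy equivalence $X\to Y$ if and only if $X$ and $Y$ have isomorphic quadratic $2$-types.
\end{thm}

The purpose of this article is to give a simpler proof. Like the original one, it starts from the following criterion, in which $\Gamma$ is Whitehead's quadratic functor. The criterion combines \cite[Theorem~1.1]{HK} with a result from Teichner's thesis~\cite{Teichner}; a proof is published in~\cite{KT}.

\begin{thm}[Hambleton--Kreck, Teichner]\label{thm:criterion}
Let $X$ be an oriented Poincar\'e $4$-complex with finite fundamental group $\pi$, and suppose that $\Z\otimes_{\Z\pi}\Gamma(\pi_2(X))$ has no torsion. Then every oriented Poincar\'e $4$-complex whose quadratic $2$-type is isomorphic to that of $X$ is orientation-preserving homotopy equivalent to $X$.
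\end{thm}

By an argument of Bauer, the hypothesis holds provided that $\Z\otimes_{\Z G}\Gamma(J)$ and $\Z\otimes_{\Z G}\Gamma(J^*)$ have no torsion, where $G$ is a $2$-Sylow subgroup of $\pi$, the module $J$ is $\pi_2$ of a presentation complex for $G$, and $J^*$ is its dual. These two assertions are the hard part of \cite{KPR}, which as far as we know contains the only proof in the literature. There $J$ is given by four generators and five relations and is broken up by two successive extensions. Candidates for torsion elements are written down as symmetric tensors, and are then excluded by divisibility calculations, with separate treatment of factors of order two.

We use instead that the presentation complex of $\Z/n\times \Z/m$ is a torus with two discs attached. This gives an exact sequence
\[0\to\Z\to J\to I\oplus I\to 0,\]
where $I$ is the augmentation ideal. The dual sequence already occurs in \cite[Section~4.2]{KPR}, where it is used for $J^*$ alone. Our observation is that this one extension handles both modules, and that its connecting homomorphisms never have to be evaluated. The relevant maps are forced to vanish by the orders of the groups $H_i(G;\Z)$, which are given by the K\"unneth formula. The argument is uniform in $n$ and $m$, and includes the cyclic case.

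Section~\ref{sec:gamma} collects elementary properties of $\Gamma$ and of Tate homology. Section~\ref{sec:application} proves Bauer's reduction to $J$ and $J^*$. The new argument is in Section~\ref{sec:proof}. Apart from textbook facts, we quote only Theorem~\ref{thm:criterion} and Hambleton and Kreck's description of $\pi_2(X)$ in Proposition~\ref{prop:HK}. Both hold for all finite groups, and both are also quoted in \cite{KPR}.

\section{\texorpdfstring{$\Gamma$}{Gamma} groups of lattices}\label{sec:gamma}

Let $G$ be a finite group. A \emph{lattice} is a $\Z G$-module that is finitely generated and free over $\Z$. Undecorated tensor products are over $\Z$ and carry the diagonal action. We write $A_G=\Z\otimes_{\Z G}A$ and $A^*=\Hom_\Z(A,\Z)$. Let $I$ be the kernel of the augmentation $\varepsilon\colon\Z G\to\Z$ and let $N=\sum_{g\in G}g$, so that $I^*\cong\Z G/\Z N$.

For a lattice $A$, Whitehead's group $\Gamma(A)$ is the sublattice of $A\otimes A$ fixed by the flip $\tau(x\otimes y)=y\otimes x$; see~\cite{Whitehead}. Put $x\odot y=x\otimes y+y\otimes x$. A $\Z$-basis $(e_i)$ of $A$ gives a $\Z$-basis of $\Gamma(A)$, consisting of the $e_i\otimes e_i$ and the $e_i\odot e_j$ with $i<j$. These bases show that an exact sequence of lattices $0\to A\to B\to C\to 0$ gives a filtration of $\Gamma(B)$ with quotients $\Gamma(A)$, $A\otimes C$ and $\Gamma(C)$, as in \cite[Lemma~4]{Bauer}, and that
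\begin{equation}\label{eq:sum}
\Gamma(A\oplus C)\cong\Gamma(A)\oplus(A\otimes C)\oplus\Gamma(C).
\end{equation}

\subsection{Extensions with a trivial module of rank one}

When one end of the extension is the trivial module $\Z$, we can say more.

\begin{lem}\label{lem:rank-one}
Let $A$, $B$ and $C$ be lattices.
\begin{enumerate}
\item[(i)] An exact sequence $0\to A\to B\xrightarrow{f}\Z\to0$ induces an exact sequence
\[0\to\Gamma(A)\to\Gamma(B)\xrightarrow{f\otimes 1}B\to 0.\]
\item[(ii)] Let $0\to\Z\to B\to C\to 0$ be exact, and let $z\in B$ be the image of $1$. If $z=w+tw$ for some $w\in B$ and $t\in G$, then
\[\big(\Gamma(B)/(z\odot B)\big)_G\cong\Gamma(C)_G.\]
\end{enumerate}
\end{lem}

\begin{proof}
For (i), choose $e\in B$ with $f(e)=1$. As an abelian group, $\Gamma(B)=\Gamma(A)\oplus(e\odot A)\oplus\Z(e\otimes e)$. The equivariant map $f\otimes 1$ kills $\Gamma(A)$, sends $e\odot a$ to $a$, and sends $e\otimes e$ to $e$.

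For (ii), extend $z$ to a basis of $B$ to see that $\Gamma(B)\to\Gamma(C)$ is onto, with kernel $z\odot B+\Z(z\otimes z)$. Since $tw=z-w$, we have
\[t(w\otimes w)-w\otimes w=z\otimes z-z\odot w.\]
So $z\otimes z$ is already zero in the coinvariants of $\Gamma(B)/(z\odot B)$.
\end{proof}

The next lemma is part of \cite[Theorem~2.1]{HK}; see also \cite{HKcor}. We include the short proof.

\begin{lem}\label{lem:basic}
The groups $\Gamma(\Z G)_G$ and $\Gamma(I)_G$ are torsion free. If $|G|$ is even, so is $\Gamma(I^*)_G$.
\end{lem}

\begin{proof}
The standard basis of $\Gamma(\Z G)$ is permuted by $G$, so $\Gamma(\Z G)_G$ is free abelian on the orbits. For $f=\varepsilon$, the sequence in Lemma~\ref{lem:rank-one}(i) ends in a free module and therefore splits. Hence $\Gamma(I)_G$ is a summand of $\Gamma(\Z G)_G$.

Let $t\in G$ have order two. Then $N\in(1+t)\Z G$, so by Lemma~\ref{lem:rank-one}(ii) the group $\Gamma(I^*)_G$ is the quotient of $\Gamma(\Z G)_G$ by the class of $N\odot 1=\sum_g g\odot 1$. Exactly one term of this sum lies in the orbit of $t\odot 1$. So the class has a coordinate equal to $1$, and the quotient is free abelian.
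\end{proof}

\subsection{Tate homology and syzygies}

We write $\wh H_i(G;A)$, or just $\wh H_i(A)$, for Tate homology; see \cite[Chapter~VI]{Brown}. For $i\geq1$ we have $\wh H_i(A)=H_i(G;A)$ and $\wh H_{-i-1}(A)=H^i(G;A)$, while $\wh H_0(A)$ and $\wh H_{-1}(A)$ are the kernel and cokernel of $N\colon A_G\to A^G$. The kernel is annihilated by $|G|$, and it contains all torsion elements if $A$ has none. Thus
\begin{equation}\label{eq:torsion}
\wh H_0(A)\subseteq\Tors(A_G),\quad\text{with equality if $A$ is a lattice.}
\end{equation}
In particular $\wh H_0(\Z)=0$.

A \emph{third syzygy} over $G$ is a lattice $J$ that fits into an exact sequence
\[0\to J\to F_2\to F_1\to F_0\to\Z\to0\]
with each $F_i$ finitely generated and free over $\Z G$. It remains a third syzygy over any subgroup. This sequence, the sequence $0\to I\to\Z G\to\Z\to 0$, and their duals stay exact when tensored with a lattice $A$, and the free terms stay free. Free modules have no Tate homology, so the connecting homomorphisms give isomorphisms
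\begin{equation}\label{eq:shift}
\begin{aligned}
\wh H_i(I\otimes A)&\cong\wh H_{i+1}(A), &\qquad \wh H_i(J\otimes A)&\cong\wh H_{i+3}(A),\\
\wh H_i(I^*\otimes A)&\cong\wh H_{i-1}(A), & \wh H_i(J^*\otimes A)&\cong\wh H_{i-3}(A).
\end{aligned}
\end{equation}

\begin{cor}\label{cor:II}
If $|G|$ is even, then $\wh H_0(\Gamma(I\oplus I))\cong H_2(G;\Z)$ and $\wh H_0(\Gamma(I^*\oplus I^*))=0$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:basic} and \eqref{eq:torsion}, only the middle summand of \eqref{eq:sum} contributes. By \eqref{eq:shift} we have $\wh H_0(I\otimes I)\cong\wh H_2(\Z)$ and $\wh H_0(I^*\otimes I^*)\cong\wh H_{-2}(\Z)=H^1(G;\Z)=0$.
\end{proof}

\section{Application to Poincar\'e 4-complexes}\label{sec:application}

Syzygies enter through the following result of Hambleton and Kreck.

\begin{prop}[{\cite[Proposition~2.4]{HK}}]\label{prop:HK}
Let $X$ be an oriented Poincar\'e $4$-complex with finite fundamental group $\pi$. There are third syzygies $J_1$ and $J_2$ over $\pi$, a finitely generated free $\Z\pi$-module $F$, and an exact sequence $0\to J_1\to\pi_2(X)\oplus F\to J_2^*\to 0$.
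\end{prop}

In the rest of this section we prove the reduction found by Bauer~\cite{Bauer}, which is also the one used in \cite{KPR} and \cite{KNR}. First we dispose of the odd primes.

\begin{lem}\label{lem:odd}
If $M$ is a third syzygy over a finite group, or the dual of one, then $4\cdot\wh H_0(\Gamma(M))=0$.
\end{lem}

\begin{proof}
Write $\wh H^i=\wh H_{-i-1}$, so that \eqref{eq:shift} reads $\wh H^i(A)\cong\wh H^{i+k}(M\otimes A)$ with $k=\pm3$. Connecting homomorphisms are compatible with cup products \cite[V.3 and VI.5]{Brown}, so this isomorphism is $\kappa\cup-$, where $\kappa\in\wh H^k(M)$ corresponds to $1\in\wh H^0(\Z)$. Taking $A=\Z$ and then $A=M$, we see that every element of $\wh H^*(M\otimes M)$ has the form $\kappa\cup\kappa\cup x$ with $x\in\wh H^*(\Z)$. As $k$ is odd, graded commutativity shows that $\tau$ acts on $\wh H^*(M\otimes M)$ by $-1$. The image of $\wh H^*(\Gamma(M))$ is fixed by $\tau$, so it is annihilated by $2$. Finally, the composite $\Gamma(M)\subseteq M\otimes M\xrightarrow{1+\tau}\Gamma(M)$ is multiplication by $2$.
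\end{proof}

\begin{cor}\label{cor:reduction}
Let $X$ and $\pi$ be as in Proposition~\ref{prop:HK}, and let $G$ be a $2$-Sylow subgroup of $\pi$. If $\wh H_0(G;\Gamma(J))=0=\wh H_0(G;\Gamma(J^*))$ for one third syzygy $J$ over $G$, then $\Gamma(\pi_2(X))_\pi$ is torsion free.
\end{cor}

\begin{proof}
Let $M$ be $J_1$ or $J_2^*$. By Schanuel's lemma, the restriction of $M$ to $G$ becomes isomorphic to $J$ or $J^*$ after adding free modules to both sides. By \eqref{eq:sum} and Lemma~\ref{lem:basic}, adding a copy of $\Z G$ does not change $\wh H_0(G;\Gamma(-))$. So $\wh H_0(G;\Gamma(M))=0$, and the transfer shows that $\wh H_0(\pi;\Gamma(M))$ is annihilated by the odd number $[\pi:G]$. By Lemma~\ref{lem:odd} it is zero. In addition, $\wh H_0(\pi;J_1\otimes J_2^*)\cong\wh H_0(\pi;\Z)=0$ by \eqref{eq:shift}.

Thus $\wh H_0(\pi;-)$ vanishes on the three quotients in the filtration of $\Gamma(\pi_2(X)\oplus F)$. It therefore vanishes on this module, and on its summand $\Gamma(\pi_2(X))$. Now apply \eqref{eq:torsion}.
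\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An orientation-preserving homotopy equivalence induces an isomorphism of quadratic $2$-types. The converse follows from Theorem~\ref{thm:criterion} once the hypothesis of Corollary~\ref{cor:reduction} is verified. If $G$ is trivial, then all its Tate homology groups vanish. Otherwise $G$ has even order, and the hypothesis is supplied by Propositions~\ref{prop:J} and~\ref{prop:dual} below.
\end{proof}

From now on $G=\Z/n\times\Z/m$ has even order, and $d=\gcd(n,m)$. Put $h_i=|\wh H_i(\Z)|$. The reduced homology of $\Z/n$ is $\Z/n$ in odd degrees and zero in even degrees, so the K\"unneth formula, together with $\wh H_0(\Z)=0$, gives
\begin{equation}\label{eq:orders}
h_{2k}=d^k\quad\text{and}\quad h_{2k+1}=nm\,d^k\qquad\text{for }k\geq0.
\end{equation}

Let $K$ be the complex of the presentation $\langle a,b\mid [a,b],a^n,b^m\rangle$ of $G$. It consists of a torus and two further discs. The cellular chain complex of the universal cover shows that $J=H_2(\wt K)$ is a third syzygy. The preimage $T\subseteq\wt K$ of the torus is the torus $\mathbb{R}^2/(n\Z\times m\Z)$. The group $G$ acts on $T$ by translations, and hence trivially on its homology. Consider the exact sequence
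\[0\to H_2(T)\to H_2(\wt K)\to H_2(\wt K,T)\xrightarrow{\partial}H_1(T).\]
Lifts of the two discs form a $\Z G$-basis of $H_2(\wt K,T)$, and their boundaries form a $\Z$-basis of $H_1(T)$. So $\partial=\varepsilon\oplus\varepsilon$, and we obtain an exact sequence
\begin{equation}\label{eq:torus}
0\to\Z\to J\to I\oplus I\to0.
\end{equation}
Let $z=[T]\in J$ denote the image of $1$.

\subsection{The computation \texorpdfstring{of $\wh H_0(G;\Gamma(J))$}{for the syzygy}}

\begin{lem}\label{lem:count}
The map $J\to J\otimes J$, $x\mapsto z\otimes x$, induces zero on $\wh H_j$ for every $j\geq-3$.
\end{lem}

\begin{proof}
By \eqref{eq:shift}, the induced map in degree $j=i-3$ can be regarded as a map $s_i\colon\wh H_i(\Z)\to\wh H_{i+3}(\Z)$. Tensoring \eqref{eq:torus} with $J$ gives the exact sequence
\[\wh H_{i+1}(\Z)\xrightarrow{s_{i+1}}\wh H_{i+4}(\Z)\xrightarrow{\alpha}\wh H_{i+2}(\Z)^{\oplus2}\xrightarrow{\beta}\wh H_i(\Z)\xrightarrow{s_i}\wh H_{i+3}(\Z).\]
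We have $s_0=0$ because $\wh H_0(\Z)=0$. Suppose that $s_i=0$ for some $i\geq0$. Then $\beta$ is onto, so the image of $\alpha$ has order $h_{i+2}^2/h_i$. By \eqref{eq:orders} this equals $h_{i+4}$. Hence $\alpha$ is injective and $s_{i+1}=0$.
\end{proof}

\begin{prop}\label{prop:J}
We have $\wh H_0(\Gamma(J))=0$.
\end{prop}

\begin{proof}
The injection $J\to\Gamma(J)$, $x\mapsto z\odot x$, is the map of Lemma~\ref{lem:count} followed by $1+\tau\colon J\otimes J\to\Gamma(J)$. It therefore induces zero on $\wh H_0$ and on $\wh H_{-1}$. Writing $Q=\Gamma(J)/(z\odot J)$ for its cokernel, we get an exact sequence
\[0\to\wh H_0(\Gamma(J))\to\wh H_0(Q)\to\wh H_{-1}(J)\to0.\]
The last group is $\wh H_2(\Z)$, which has order $d$. So it suffices to prove that $|\wh H_0(Q)|\leq d$.

Let $t\in G$ have order two. By \eqref{eq:shift} we have $\wh H_{-1}(\langle t\rangle;J)\cong H_2(\Z/2;\Z)=0$, so the invariant element $z$ is of the form $w+tw$. Lemma~\ref{lem:rank-one}(ii), applied to \eqref{eq:torus}, gives $Q_G\cong\Gamma(I\oplus I)_G$. By \eqref{eq:torsion} and Corollary~\ref{cor:II},
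\[\wh H_0(Q)\subseteq\Tors(Q_G)\cong\wh H_0(\Gamma(I\oplus I))\cong H_2(G;\Z),\]
and this group has order $d$.
\end{proof}

\subsection{The computation \texorpdfstring{of $\wh H_0(G;\Gamma(J^*))$}{for the dual}}

\begin{prop}\label{prop:dual}
We have $\wh H_0(\Gamma(J^*))=0$.
\end{prop}

\begin{proof}
The dual of \eqref{eq:torus} is an exact sequence $0\to I^*\oplus I^*\to J^*\xrightarrow{f}\Z\to0$. By Lemma~\ref{lem:rank-one}(i) and Corollary~\ref{cor:II}, the composite
\[\wh H_0(\Gamma(J^*))\to\wh H_0(J^*\otimes J^*)\xrightarrow{(f\otimes1)_*}\wh H_0(J^*)\]
is injective. We show that $(f\otimes1)_*=0$. Tensoring the dual sequence with $J^*$ gives the exact sequence
\[\wh H_1(J^*)\to\wh H_0(I^*\otimes J^*)^{\oplus2}\to\wh H_0(J^*\otimes J^*)\xrightarrow{(f\otimes1)_*}\wh H_0(J^*).\]
By \eqref{eq:shift}, the first three groups are $H^1(G;\Z)=0$, $H^3(G;\Z)^{\oplus2}$ and $H^5(G;\Z)$. By universal coefficients and \eqref{eq:orders}, the second has order $h_2^2=d^2$ and the third has order $h_4=d^2$. The middle map is thus an injection between finite groups of the same order. So it is onto, and $(f\otimes1)_*=0$.
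\end{proof}

\begin{rem}
The maps shown to vanish in Lemma~\ref{lem:count} and Proposition~\ref{prop:dual} are, up to sign, multiplication in Tate cohomology by the class of the torus in $\wh H^{-3}(G;\Z)=H_2(G;\Z)$. With field coefficients, vanishing results of this kind for products with classes of negative degree are due to Benson and Carlson~\cite{BC}. We have not needed their results.
\end{rem}

\end{document}
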